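\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\diag{\operatorname{diag}}
\newcommand\ti{\widetilde}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\SD{{\mathcal{SD}}}
\newcommand\bv{{\mathbf v}}
\newcommand\bw{{\mathbf w}}
\newcommand\bz{{\mathbf z}}

\title[Inverse problem for singular potentials]{A short solution of the
inverse spectral problem for Sturm--Liouville operators with singular
potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

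\subjclass[2020]{Primary 34A55, Secondary 34B24, 34L20}
\keywords{Inverse spectral problem, distributional potential, Pr\"ufer
phase, Gelfand--Levitan--Marchenko equation}

\begin{document}

\begin{abstract}
A short self-contained proof is given of the theorem of Hryniv and Mykytyuk
that characterizes the eigenvalues and norming constants of Dirichlet
Sturm--Liouville operators with real potentials in $W_2^{-1}(0,1)$ and
recovers the potential from them. The direct problem, including the existence
of transformation operators, is reduced to one integration by parts, and the
reconstruction formula to one identity for finite matrices. Stability and the
description of isospectral sets follow from the same arguments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The purpose of this paper is to give an elementary solution of the inverse
spectral problem for the expression $-d^2/dx^2+q$ with a real distribution
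$q\in W_2^{-1}(0,1)$. Write $q=\si'$, where $\si$ belongs to the real Hilbert
space $\cH:=L_2(0,1)$, and put $u^{[1]}:=u'-\si u$. Following
\textsc{Savchuk and Shkalikov}~\cite{SS99}, the Dirichlet operator is defined
by
\[
   T_\si u=l_\si(u):=-(u^{[1]})'-\si u'
\]
on those $u$ for which $u$ and $u^{[1]}$ are absolutely continuous,
$l_\si(u)\in\cH$, and $u(0)=u(1)=0$. It depends only on $q$, and by~\cite{SS99}
it is selfadjoint and bounded below, with simple discrete spectrum. Adding a
constant to $q$ shifts the spectrum, so one may work in the set $\Si^+$ of
those $\si$ for which $T_\si$ is positive. For $\si\in\Si^+$ let
$\la_1^2<\la_2^2<\dots$, $\la_n>0$, be the eigenvalues, and let $u_n$ be the
eigenfunctions with $u_n^{[1]}(0)=\sqrt2\la_n$. The numbers $\al_n:=\|u_n\|^2$
are the \emph{norming constants}, and $\{(\la_n^2),(\al_n)\}$ are the
\emph{spectral data} of $T_\si$.

For regular potentials, the recovery of $q$ from such data goes back to
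\textsc{Gelfand and Levitan}~\cite{GL} and \textsc{Marchenko}
(see~\cite{Ma}); another approach is due to \textsc{P\"oschel and
Trubowitz}~\cite{PT}. The problem in $W_2^{-1}(0,1)$ was solved by
\textsc{Hryniv and Mykytyuk}~\cite{HM}. They proved that, apart from
positivity and ordering, the only restrictions on the data are
$(\la_n-\pi n)\in\ell_2$ and $(\al_n-1)\in\ell_2$, that the data determine
$q$, and that $\si$ is given by an explicit formula involving the solution of
the Gelfand--Levitan--Marchenko (GLM) equation. This is
Theorem~\ref{thm:main} below. Their proof rests on a separate paper~\cite{HMtr}
that constructs transformation operators for singular potentials. It also
uses the classical Gelfand--Levitan theorem, a theorem on Riesz bases of
sines and cosines~\cite{HV}, and the eigenvalue asymptotics for another
boundary condition.

Several other treatments are available. \textsc{Savchuk and
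Shkalikov}~\cite{SS10} obtain existence from the inverse function theorem,
applied to the direct spectral mapping, followed by finitely many explicit
changes of the data; they take the transformation operators and the GLM
equation from~\cite{HM,HMtr}. \textsc{Bondarenko}~\cite{Bo} applies the method
of spectral mappings to Robin conditions, after constructing transformation
kernels by iteration of a system of three integral equations.
\textsc{Mykytyuk and Trush}~\cite{MT} treat matrix potentials by Krein's
accelerant method. The related impedance equation was studied by
\textsc{Coleman and McLaughlin}~\cite{CM} along the lines of~\cite{PT}, and
recently by \textsc{Korotyaev}~\cite{Ko} through Zakharov--Shabat operators.
A further construction of transformation operators, based on the P\'olya
factorization, was given by \textsc{Vicente-Ben\'itez}~\cite{VB}. Analyticity
and uniform stability of the reconstruction were proved by
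\textsc{Hryniv}~\cite{Hr}.

Here we prove the theorem of~\cite{HM} in full, using only the basic
properties of $T_\si$ quoted above and the four textbook facts listed in
Appendix~\ref{sec:app}. The simplifications are as follows.
\begin{itemize}
\item One integration by parts shows that the solution of
$l_\si(u)=\la^2u$ differs from the free one by a square integrable function
of $\la$. The Paley--Wiener theorem then yields the transformation operator.
Its kernel is never iterated, and its dependence on $\si$ is not needed.
\item The same estimate gives both asymptotic conditions. The eigenvalues
are counted by a Fredholm index, without contour integrals or Riesz bases.
\item The reconstruction formula is checked for kernels of finite rank, by a
matrix computation, and extended by continuity. Neither a partial differential
equation for the kernel nor the inverse theory of regular potentials is used.
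\item The boundary condition at $x=1$ is read off from the GLM equation at
that point, so no second boundary value problem appears.
\end{itemize}

The results are not new, and the individual devices have precedents. The
reconstruction formula, the factorization~\eqref{eq:fact}, and the passage to
the limit from smooth kernels come from~\cite{HM}. The Pr\"ufer phase was
applied to singular potentials by \textsc{Savchuk}~\cite{Sav}; see~\cite{SS03}
for estimates finer than ours. The Paley--Wiener route to transformation
operators is familiar for regular potentials~\cite{CS}, as is the use of the
GLM equation at the endpoint. Our count of eigenvalues is a variant of the
completeness argument of \textsc{Birkhoff and Rota}~\cite{BR}. Division by
zeros and Taylor expansion in the frequencies (Section~\ref{sec:data}) are
standard in nonharmonic Fourier analysis~\cite{Yo}. The finite rank computation
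is of the kind made by \textsc{Jost and Kohn}~\cite{JK} and \textsc{Kay and
Moses}~\cite{KM}. What we contribute is the observation that, in the forms
given below, these devices suffice for the whole class $W_2^{-1}(0,1)$.

Section~\ref{sec:direct} treats the direct problem. In Section~\ref{sec:data}
we attach a positive operator to any admissible data, and in
Section~\ref{sec:GLM} we obtain a potential from the GLM equation. The main
theorem is proved in Section~\ref{sec:inv}. Section~\ref{sec:stab} deduces the
stability and isospectrality theorems of~\cite{HM}. Boundary conditions other
than the Dirichlet ones are not considered.

In what follows, $v(x,\la):=\sqrt2\sin\la x$ and $e_n:=v(\cdot,\pi n)$, so that
$(e_n)_{n\in\bN}$ is an orthonormal basis of $\cH$. A \emph{Volterra operator}
is an integral operator in $\cH$ whose kernel $k(x,y)$ is square integrable
and vanishes for $y>x$. The labels (F1)--(F4) refer to
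Appendix~\ref{sec:app}.

\section{The Pr\"ufer phase and the direct spectral problem}\label{sec:direct}

In this section we prove one estimate for solutions and derive from it both
the transformation operator and the necessary conditions on the data.

For $\si\in\cH$ let $u(x,\la)$ be the solution of $l_\si(u)=\la^2u$ with
$u(0)=0$ and $u^{[1]}(0)=\sqrt2\la$. The equation means that
\begin{equation}\label{eq:sys}
   u'=\si u+u^{[1]},\qquad (u^{[1]})'=-(\la^2+\si^2)u-\si u^{[1]}.
\end{equation}
By (F1), $u(x,\cdot)$ is an odd entire function. For $|\la|\ge1$ the vector
$(u,u^{[1]}/\la)$ solves a linear system whose matrix has norm at most
$|\la|+|\si|+\si^2$. Hence
\begin{equation}\label{eq:type}
   u(x,\la)=O(e^{|\la|x}),\qquad \la\in\mathbb C.
\end{equation}

For $\la>0$ the function $Z:=u^{[1]}/\la+iu$ does not vanish, so we can write
\[
   Z(x,\la)=\sqrt2\,e^{i\la x+\zeta(x,\la)},\qquad \zeta(0,\la)=0,
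\]
with $\zeta$ absolutely continuous in $x$. By (F1), $\zeta$ is continuous in
$(x,\la,\si)$. Put
\[
   s(x,\la):=\int_0^x\si(t)e^{-2i\la t}\,dt,\qquad
   \rho_\si(\la):=|s(1,\la)|+\|s(\cdot,\la)\|.
\]

\begin{lemma}\label{lem:key}
Let $\|\si\|\le R$ and $\la\ge1/R$. Then $|\zeta(x,\la)|\le R+R^3$ and, with
$C$ depending only on $R$,
\[
   |\zeta(1,\la)|+\|u(\cdot,\la)-v(\cdot,\la)\|
      \le C\bigl(\rho_\si(\la)+1/\la\bigr).
\]
\end{lemma}

\begin{proof}
System~\eqref{eq:sys} reads $Z'=i\la Z-\si\overline Z-\si^2u/\la$, that is,
\[
   \zeta'=-s'\,e^{-2i\Im\zeta}-\frac{\si^2u}{\la Z}.
\]
As $|u|\le|Z|$, we have $|\zeta'|\le|\si|+\si^2/\la$, which gives the first
bound. Integrating the term with $s'$ by parts and using $|s|\le R$, we get
\[
   |\zeta(x)|\le|s(x)|+2\int_0^x|s|\,|\zeta'|\,dt+\frac{R^2}\la
      \le|s(x)|+2R\|s\|+\frac{2R^3+R^2}\la.
\]
Finally, $|u-v|\le\sqrt2\,|e^\zeta-1|\le\sqrt2\,e^{R+R^3}|\zeta|$.
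\end{proof}

\begin{lemma}\label{lem:r}
Fix $M\ge\pi$ and put $r_n(\si):=\max\{\rho_\si(\la):|\la-\pi n|\le M\}$. Then
$\sum_{n\in\bN}r_n(\si)^2\le C_M\|\si\|^2$.
\end{lemma}

\begin{proof}
On an interval of length $2M$, the maximum of $|s(x,\cdot)|^2$ is at most a
constant times the integral of $|s|^2+|\partial_\la s|^2$. Our intervals have
bounded overlap, so by Plancherel's theorem
\[
   \sum_n\max_{|\la-\pi n|\le M}|s(x,\la)|^2
   \le C'_M\int_\bR\bigl(|s|^2+|\partial_\la s|^2\bigr)\,d\la
   \le5\pi C'_M\|\si\|^2
\]
for every $x$. Use this once at $x=1$ and once integrated over $x$.
\end{proof}

\begin{theorem}\label{thm:transf}
For every $\si\in\cH$ there is a Volterra operator $K_\si$ such that
$u(\cdot,\la)=(I+K_\si)v(\cdot,\la)$ for all $\la\in\bR$.
\end{theorem}

\begin{proof}
The function $u-v$ is continuous in $(x,\la)$ and odd in $\la$. By the two
lemmas it belongs to $L_2((0,1)\times\bR)$. Hence its inverse sine transform
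in $\la$ is a square integrable function $k_\si(x,y)$. For almost every $x$,
\eqref{eq:type} and (F2) show that $k_\si(x,y)=0$ for $y>x$ and that
$u(x,\la)-v(x,\la)=\int_0^xk_\si(x,y)v(y,\la)\,dy$ for all $\la$.
\end{proof}

Let $\SD$ be the set of pairs $\{(\la_n^2),(\al_n)\}$ such that
\begin{itemize}
\item[(A1)] $0<\la_1<\la_2<\dots$ and $\la_n=\pi n+\mu_n$ with
$\mu=(\mu_n)\in\ell_2$;
\item[(A2)] $\al_n=1+\be_n>0$ with $\be=(\be_n)\in\ell_2$.
\end{itemize}
The coordinates $(\mu,\be)$ make $\SD$ an open subset of $\ell_2\times\ell_2$.

\begin{theorem}\label{thm:nec}
For $\si\in\Si^+$, the spectral data of $T_\si$ belong to $\SD$.
\end{theorem}

\begin{proof}
The phase $\theta(\la):=\la+\Im\zeta(1,\la)$ is continuous for $\la>0$ and
lies in $\pi\bZ$ exactly at the points $\la_n$. The Lagrange identity
\[
   u(1,\la)\,u_n^{[1]}(1)=(\la^2-\la_n^2)\bigl(u(\cdot,\la),u_n\bigr)
\]
shows that near $\la_n$ the function
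$\tan\theta(\la)=\la u(1,\la)/u^{[1]}(1,\la)$ has the sign of $\la-\la_n$. Thus
$\theta$ crosses $\pi\bZ$ only upwards, and there is an integer $m$ such that
\begin{equation}\label{eq:sign}
   \operatorname{sign}\bigl(\theta(\la)-\pi(n+m)\bigr)
   =\operatorname{sign}(\la-\la_n),\qquad \la>0,\ n\in\bN.
\end{equation}

Take $R\ge\max\{\|\si\|,1/\la_1\}$ and $M:=R+R^3+\pi(|m|+1)$. Since
$\la_n-\pi(n+m)=-\Im\zeta(1,\la_n)$, we have $|\la_n-\pi n|\le M$, and hence
also $\pi n\le(1+MR)\la_n$. Lemma~\ref{lem:key} and the bound
$\|v(\cdot,\la)-v(\cdot,\nu)\|\le\sqrt2|\la-\nu|$ now give
\begin{equation}\label{eq:close}
   |\la_n-\pi(n+m)|+\|u_n-e_{n+m}\|\le C\bigl(r_n(\si)+1/n\bigr).
\end{equation}
The right-hand side is in $\ell_2$ by Lemma~\ref{lem:r}. Therefore so are the
sequences $\al_n-1$ and $\|u_n/\sqrt{\al_n}-e_{n+m}\|$.

It follows that the unitary operator $e_n\mapsto u_n/\sqrt{\al_n}$ is a
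Hilbert--Schmidt perturbation of the shift that sends $e_n$ to $e_{n+m}$ if
$n+m>0$ and to $0$ otherwise. This shift has index $-m$, so $m=0$ by (F3).
\end{proof}

\section{Operators associated with the spectral data}\label{sec:data}

In this section $\{(\la_n^2),(\al_n)\}$ is an arbitrary element of $\SD$. We
put $v_n:=v(\cdot,\la_n)$ and define an operator $S$ in $\cH$ by
\[
   Se_n:=v_n/\sqrt{\al_n},\qquad n\in\bN.
\]
By (A1) and (A2), $\sum\|Se_n-e_n\|^2<\infty$, so $S-I$ is a Hilbert--Schmidt
operator.

\begin{lemma}\label{lem:S}
The operator $S$ is boundedly invertible.
\end{lemma}

\begin{proof}
Otherwise, by (F3), both $S$ and $S^*$ have nontrivial kernels. Take
$g\ne0$ in $\ker S^*$. The odd entire function
$G(\la):=\int_0^1g(y)v(y,\la)\,dy$ vanishes at every $\la_n$, but not
identically. Fix $j$, and let $p$ be the order of its zeros at $\pm\la_j$. By
(F2), $G(\la)/(\la^2-\la_j^2)^p=(g_j,v(\cdot,\la))$ for some $g_j\in\cH$. This
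quotient vanishes at $\la_n$ exactly when $n\ne j$, so $S^*g_j$ is a nonzero
multiple of $e_j$. Thus $S^*$ has dense range and $\ker S=\{0\}$, a
contradiction.
\end{proof}

For any real $\phi\in L_2(0,2)$ we write
\begin{equation}\label{eq:f}
   f(x,y):=\phi(x+y)-\phi(|x-y|),\qquad f_x:=f(x,\cdot),
\end{equation}
and denote by $F$ the integral operator with kernel $f$. The map
$x\mapsto f_x$ is continuous from $[0,1]$ to $\cH$, and
$\|f_x\|\le3\|\phi\|_{L_2(0,2)}$. In particular, $F$ is selfadjoint, with
Hilbert--Schmidt norm at most $3\|\phi\|_{L_2(0,2)}$. Note that
\begin{equation}\label{eq:rank1}
   \phi(t)=-\cos\nu t\quad\text{gives}\quad f(x,y)=v(x,\nu)v(y,\nu).
\end{equation}

\begin{lemma}\label{lem:phi}
The series
\begin{equation}\label{eq:phi}
   \phi(t):=\sum_{n=1}^\infty\Bigl(\cos\pi nt-\frac1{\al_n}\cos\la_nt\Bigr)
\end{equation}
converges in $L_2(0,2)$, and its sum is a real analytic function on $\SD$. For
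this $\phi$,
\begin{equation}\label{eq:SS}
   I+F=SS^*=\sum_n\frac1{\al_n}(\,\cdot\,,v_n)v_n,\qquad
   f(1,\cdot)=\sum_n\frac1{\al_n}v_n(1)v_n,
\end{equation}
the series converging strongly and in $\cH$, respectively.
\end{lemma}

\begin{proof}
Put $\ga_n:=1/\al_n-1$; then $\ga\in\ell_2$ depends analytically on $\be$.
Consider
\[
   -\Re\Bigl[\sum_n\ga_ne^{i\pi nt}
   +\sum_{p=1}^\infty\frac{(it)^p}{p!}\sum_n(1+\ga_n)\mu_n^p\,e^{i\pi nt}\Bigr].
\]
The exponentials are orthogonal in $L_2(0,2)$, so the $p$-th term has norm at
most $\sqrt2\,(1+\|\ga\|)(2\|\mu\|)^p/p!$. The expression is therefore an
everywhere convergent power series in $(\mu,\ga)\in\ell_2\times\ell_2$. If
$\mu_n$ and $\ga_n$ are replaced by zero for $n>N$, it becomes the $N$-th
partial sum of~\eqref{eq:phi}. This proves convergence and analyticity.

By~\eqref{eq:rank1}, the kernel corresponding to that partial sum is
\[
   \sum_{n\le N}\bigl(\al_n^{-1}v_n(x)v_n(y)-e_n(x)e_n(y)\bigr).
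\]
Letting $N\to\infty$ and using $e_n(1)=0$, we obtain~\eqref{eq:SS}.
\end{proof}

\section{The GLM equation and transformation operators}\label{sec:GLM}

No spectral data appear in this section. Let $\Omega$ be the open set of all
real $\phi\in L_2(0,2)$ for which $I+F$ is uniformly positive. For
$\phi\in\Omega$ we consider the GLM equation
\begin{equation}\label{eq:GLM}
   k(x,y)+f(x,y)+\int_0^xk(x,t)f(t,y)\,dt=0,\qquad 0<y<x,
\end{equation}
with $k(x,y)=0$ for $y>x$. We write $k_x:=k(x,\cdot)$, denote by $K$ the
operator with kernel $k$, and set
\begin{equation}\label{eq:sigma}
   \si_\phi(x):=-2\phi(2x)-2\int_0^xk(x,t)f(t,x)\,dt=-2\phi(2x)-2(k_x,f_x).
\end{equation}

\begin{lemma}\label{lem:GLM}
For every $x\in[0,1]$, equation~\eqref{eq:GLM} has a unique solution
$k_x\in\cH$. The function $x\mapsto k_x$ belongs to $C([0,1];\cH)$. Both this
function and $\si_\phi\in\cH$ depend analytically on $\phi\in\Omega$.
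Moreover,
\begin{equation}\label{eq:fact}
   (I+K)(I+F)(I+K^*)=I.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_x$ be multiplication by the indicator of $(0,x)$.
Equation~\eqref{eq:GLM} says that $(I+P_xFP_x)k_x=-P_xf_x$. The operator
\[
   I+P_xFP_x=(I-P_x)+P_x(I+F)P_x
\]
is uniformly positive, and it is norm continuous in $x$ because $F$ is
Hilbert--Schmidt. So it is an invertible element of the Banach algebra of
continuous operator functions on $[0,1]$, and it is a continuous affine
function of $\phi$. Since inversion in a Banach algebra is analytic, all
claims but the last follow.

By~\eqref{eq:GLM}, $(I+K)(I+F)=I+N^*$ with a Volterra operator $N$. Hence
$(I+K)(I+F)(I+K^*)-I=(N+K+KN)^*$ has a kernel vanishing for $y<x$. Being
selfadjoint, this operator is zero.
\end{proof}

\begin{theorem}\label{thm:K}
Let $\phi\in\Omega$, and let $u(x,\la)$ be the solution corresponding to
$\si=\si_\phi$. Then
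\begin{equation}\label{eq:uK}
   u(x,\la)=v(x,\la)+\int_0^xk(x,y)v(y,\la)\,dy,\qquad x\in[0,1],\ \la\in\bR.
\end{equation}
\end{theorem}

\begin{proof}
For fixed $x$ and $\la$, both sides are continuous in $\phi\in\Omega$ by
Lemma~\ref{lem:GLM} and (F1). Since $\Omega$ is open and cosine polynomials are
dense in $L_2(0,2)$, we may assume that
$\phi(t)=-\sum_{j=1}^Nc_j\cos\nu_jt$. Allowing $c_1=0$, we may also assume
that $\nu_1=\la$. Put $D:=\diag(c_j)$ and $\La:=\diag(\nu_j^2)$, and introduce
the columns
\[
   \bv(x):=\bigl(v(x,\nu_j)\bigr)_{j=1}^N,\qquad
   \bw(x):=\bv(x)+\int_0^xk(x,y)\bv(y)\,dy.
\]
By~\eqref{eq:rank1}, $f(x,y)=\bv(x)^\top D\bv(y)$, so the GLM equation gives
$k(x,y)=-\bw(x)^\top D\bv(y)$ for $y<x$. Substituting this in the definition of
$\bw$, we find that
\[
   A\bw=\bv,\qquad\text{where}\quad A(x):=I+\int_0^x\bv\bv^\top D\,dy.
\]
The matrix $A(x)$ is invertible. Indeed, if $A(x)\bz=0$ and
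$h:=P_x(\bv^\top D\bz)$, then $\bz=-\int_0^1\bv h\,dy$; hence $h=-P_xFP_xh$,
so that $h=0$ and $\bz=0$. Consequently $\bw$ is smooth, and
letting $y\to x$ in~\eqref{eq:GLM} turns~\eqref{eq:sigma} into
\[
   \si=-2\bv^\top D\bw-2\phi(0).
\]

Since $\bv''=-\La\bv$, we have
\[
   \La A-A\La=\bigl(\bv(\bv')^\top-\bv'\bv^\top\bigr)D,
\]
as both sides vanish at $0$ and have the same derivative. Therefore
$A''+\La A-A\La=2\bv(\bv')^\top D$, and
\begin{align*}
   0=(A\bw)''+\La A\bw
    &=A(\bw''+\La\bw)+2\bv\bv^\top D\bw'+2\bv(\bv')^\top D\bw\\
    &=A(\bw''+\La\bw)-\si'\bv=A(\bw''+\La\bw-\si'\bw).
\end{align*}
Thus $-\bw''+\si'\bw=\La\bw$. Also $\bw(0)=0$ and $\bw'(0)=\bv'(0)$, because
$A(0)=I$. The first entry of $\bw$ is therefore $u(\cdot,\la)$.
\end{proof}

\section{Solution of the inverse problem}\label{sec:inv}

We now combine the preceding sections to prove existence and uniqueness.

\begin{theorem}\label{thm:exist}
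Let $\{(\la_n^2),(\al_n)\}\in\SD$, and define $\phi$ by~\eqref{eq:phi}. Then
$\phi\in\Omega$, and the given sequences are the spectral data of $T_\si$ with
$\si=\si_\phi$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:S} and~\ref{lem:phi}, $I+F=SS^*$ is uniformly positive. The
operator $Q:=(I+K)S$ is invertible by (F4), and $QQ^*=I$ by~\eqref{eq:fact}.
So $Q$ is unitary. Put $u_n:=u(\cdot,\la_n)$. By Theorem~\ref{thm:K}, the
functions $u_n/\sqrt{\al_n}=Qe_n$ form an orthonormal basis of $\cH$.

At $x=1$, the GLM equation together with~\eqref{eq:SS} and~\eqref{eq:uK} gives
\[
   0=(I+F)k(1,\cdot)+f(1,\cdot)
    =\sum_n\frac{(k(1,\cdot),v_n)+v_n(1)}{\al_n}\,v_n
    =\sum_n\frac{u_n(1)}{\al_n}\,v_n.
\]
Applying $S^{-1}$, we see that $u_n(1)=0$ for all $n$. Hence $u_n$ is an
eigenfunction of $T_\si$ with eigenvalue $\la_n^2$ and $\|u_n\|^2=\al_n$. As
the $u_n$ are complete, there are no other eigenvalues.
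\end{proof}

\begin{theorem}\label{thm:uniq}
If $\si,\ti\si\in\Si^+$ have the same spectral data, then $\si-\ti\si$ is
constant.
\end{theorem}

\begin{proof}
The data belong to $\SD$ by Theorem~\ref{thm:nec}; let $S$ be the associated
operator. By Theorem~\ref{thm:transf}, each of $(I+K_\si)S$ and
$(I+K_{\ti\si})S$ maps $(e_n)$ to an orthonormal basis of eigenfunctions.
Hence $I+N:=(I+K_{\ti\si})(I+K_\si)^{-1}$ is unitary. By (F4), both $N$ and
$N^*=(I+N)^{-1}-I$ are Volterra operators, so $N=0$. Thus the solutions
$u=u(\cdot,\la)$, $\la\in\bR$, are the same for $\si$ and $\ti\si$.

Put $h:=\si-\ti\si$. The function $hu$ is the difference of two
quasi-derivatives, so it is absolutely continuous, and
$l_\si(u)=l_{\ti\si}(u)$ gives $(hu)'=hu'$. Therefore $h=(hu)/u$ is constant
on any interval where $u\ne0$. These intervals cover $(0,1)$ as $\la$ varies:
for $x>0$ the argument $\la x+\Im\zeta(x,\la)$ of $Z(x,\la)$ is continuous in
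$\la$ and unbounded by Lemma~\ref{lem:key}, so it cannot stay in $\pi\bZ$.
\end{proof}

Theorems~\ref{thm:nec}, \ref{thm:exist}, and~\ref{thm:uniq} together give the
main result, which is~\cite[Corollary~5.4]{HM}.

\begin{theorem}\label{thm:main}
Sequences $(\la_n^2)$ and $(\al_n)$ are the eigenvalues and norming constants
of a positive Dirichlet Sturm--Liouville operator with a real potential
$q\in W_2^{-1}(0,1)$ if and only if they satisfy \textup{(A1)} and
\textup{(A2)}. The potential is unique. It equals $\si_\phi'$, where $\phi$ is
given by~\eqref{eq:phi}, $f$ by~\eqref{eq:f}, $k$ is the unique solution
of~\eqref{eq:GLM}, and $\si_\phi$ is given by~\eqref{eq:sigma}.
\end{theorem}

\section{Stability and isospectral potentials}\label{sec:stab}

In this section we identify $W_2^{-1}(0,1)$ with $\cH/\bR$ and show that the
estimates already obtained also yield~\cite[Theorems~6.6 and~6.7]{HM}.

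\begin{theorem}\label{thm:homeo}
The spectral mapping $\Si^+/\bR\to\SD$ is a homeomorphism, and its inverse is
real analytic.
\end{theorem}

\begin{proof}
The inverse is analytic by Lemmas~\ref{lem:phi} and~\ref{lem:GLM}. Let
$\si_j\to\si$ in $\Si^+$. The phases $\theta$ converge pointwise, so
\eqref{eq:sign}, in which $m=0$, shows that $\la_n(\si_j)\to\la_n(\si)$ for
each $n$. Then $\al_n(\si_j)\to\al_n(\si)$ by (F1). In particular, the same
$R$, $M$, and $C$ serve in~\eqref{eq:close} for all $\si_j$. Since the norms
$\|u_n\|$ are uniformly bounded and $r_n$ is a seminorm,
\[
   |\mu_n(\si_j)|+|\be_n(\si_j)|
      \le C'\bigl(r_n(\si)+1/n+r_n(\si_j-\si)\bigr).
\]
The first two terms form a fixed element of $\ell_2$, and the last tends to
zero in $\ell_2$ by Lemma~\ref{lem:r}. Hence the coordinatewise convergence of
the data is convergence in $\ell_2\times\ell_2$.
\end{proof}

\begin{theorem}\label{thm:iso}
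Let $(\la_n)$ satisfy \textup{(A1)}. The potentials with Dirichlet spectrum
$(\la_n^2)$ form a real analytic submanifold of $W_2^{-1}(0,1)$, which $\be$
maps diffeomorphically onto the open set
$\{\be\in\ell_2:\be_n>-1\text{ for all }n\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:homeo}, it suffices to show that at each point the
derivative of $\be\mapsto\si_\phi+\bR$ is bounded below. We use the equivalent
coordinates $\ga_n=1/\al_n-1$ and denote variations by dots.
By~\eqref{eq:SS}, $\dot F=S\diag(\al_n\dot\ga_n)S^*$ in the basis $(e_n)$.
Taking Hilbert--Schmidt norms, and noting that $F$ does not change when a
constant is added to $\phi$, we get
$\|\dot\ga\|\le C\inf_{c\in\bR}\|\dot\phi+c\|$.

The quantity $(k_x,f_x)$ is analytic in $\phi$ as an element of $C[0,1]$, and
its value at $x$ involves only the restriction of $\phi$ to $(0,2x)$. Hence,
for any variation $\dot\phi$,
\[
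   |\dot\si_\phi(x)+2\dot\phi(2x)|\le C\|\dot\phi\|_{L_2(0,2x)},
\]
and Gronwall's inequality gives $\|\dot\phi\|\le C\|\dot\si_\phi\|$. Adding $c$
to $\dot\phi$ subtracts $2c$ from $\dot\si_\phi$, so
$\|\dot\ga\|\le C\inf_{c\in\bR}\|\dot\si_\phi+c\|$.
\end{proof}

\appendix

\section{Four standard facts}\label{sec:app}

Besides Plancherel's theorem, we have used the following results.

\smallskip\noindent
(F1) \emph{Linear systems}~\cite[Ch.~1]{Ze}. For a matrix function
$B\in L_1(0,1)$, the problem $y'=By$, $y(0)=y_0$ has a unique absolutely
continuous solution, and $|y(x)|\le|y_0|\exp\int_0^x\|B(t)\|\,dt$. The solution
depends continuously, in the uniform norm, on $B\in L_1$ and $y_0$. It is
entire in any parameter on which $B$ and $y_0$ depend polynomially.

\smallskip\noindent
(F2) \emph{The Paley--Wiener theorem}~\cite[Theorem~19.3]{Ru}, for odd
functions. The formula $G(\la)=\int_0^ag(y)v(y,\la)\,dy$ is a bijection between
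the real functions $g\in L_2(0,a)$ and the odd entire functions
$G(\la)=O(e^{a|\la|})$ that are real and square integrable on $\bR$. Moreover,
$\int_0^\infty G^2\,d\la=\pi\int_0^ag^2\,dy$.

\smallskip\noindent
(F3) \emph{Stability of the index}~\cite[Theorem~IV.5.26]{Ka}. A compact
perturbation of a Fredholm operator $X$ is Fredholm and has the same index
$\dim\ker X-\dim\ker X^*$.

\smallskip\noindent
(F4) \emph{Volterra equations}~\cite[Ch.~I]{Tr}. The operators $I+K$, with $K$
a Volterra operator, form a group under composition.

\end{document}
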